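# Locally normal 1-currents are superpositions of simple curves and solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally normal metric 1-current is an integral of indecomposable currents, with no cancellation of mass or of boundary mass. Every indecomposable current is generated by a single curve without self-intersections: it is an arc, a ray, a line, a Jordan curve or a solenoid. This strengthens the superposition principle of Ambrosio, Renzi and Vitillaro and gives the decomposition of local cycles that they left open. Solenoids of infinite mass, defined by ratio averages, are unavoidable even in $\mathbb R^3$. No solenoids occur if the support embeds topologically in the 2-sphere, whatever the metric.

## 1. Introduction

### 1.1 Known results

Call a decomposition $T=\int R_z\,d\lambda(z)$ of a 1-current, with $\lambda$ σ-finite, **exact** if
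$$\|T\|=\int\|R_z\|\,d\lambda(z)\qquad\text{and}\qquad\|\partial T\|=\int\|\partial R_z\|\,d\lambda(z).$$

Smirnov [S] proved that every normal 1-current in $\mathbb R^n$ has an exact decomposition into arcs and *elementary solenoids*. These are currents of unit mass of the form $\lim_{t\to\infty}\frac1{2t}[\![\gamma|_{[-t,t]}]\!]$, where $\gamma$ is a 1-Lipschitz curve in the support of the limit.

Paolini and Stepanov treated the normal currents of Ambrosio and Kirchheim [AK] in complete metric spaces. They decomposed acyclic currents exactly into arcs [PS1]. They decomposed compactly supported cycles into elementary solenoids [PS2, Corollary 4.5]. For other cycles of finite mass they gave a variant that uses an auxiliary compactification.

Ambrosio, Renzi and Vitillaro [ARV] considered the locally normal currents of Lang and Wenger [LW], whose mass and boundary mass are finite on bounded sets. They proved that such a current is a superposition of curves without cancellation of mass. For its acyclic part, the curves are injective and the decomposition is exact. Cycles, however, are cut into pieces that have boundary. They note that a decomposition of local cycles into elementary subcycles does not seem to follow from their method.

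Later work [BCTVW, AB] drops normality for currents of finite mass. It uses curve fragments or SBV curves and does not concern the boundary identity. In the Euclidean plane, normal 1-currents are known to decompose exactly into simple curves [BG]; see also [BHV].

### 1.2 Setting

Let $(E,d)$ be complete and separable. Fix bounded open sets $X_1\subset X_2\subset\cdots$ with $\operatorname{dist}(X_k,E\setminus X_{k+1})>0$, and put $X=\bigcup_kX_k$. A set is **small** if it lies in some $X_k$. Let $\mathrm{Lip}_s$ be the space of Lipschitz functions on $E$ with small support. A **form** is a pair $\omega=f\,d\pi$ with $f\in\mathrm{Lip}_s$ and $\pi\in\mathrm{Lip}(E)$.

Let $\mathbf N$ be the space of bilinear functionals $T$ on forms such that, for every $\varphi\in\mathrm{Lip}_s$, the functional
$$(\varphi T)(f\,d\pi)=T(\varphi f\,d\pi)$$
is a normal 1-current on $E$ in the sense of [AK]. We give $\mathbf N$ the weak topology, that is, the topology of pointwise convergence on forms.

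Fix $\chi_k\in\mathrm{Lip}_s$ with $0\le\chi_k\le1$, $\chi_k=1$ on $X_k$ and $\operatorname{supp}\chi_k\subset X_{k+1}$. The measures $\|T\|$ and $\partial T$ on $X$ are defined to agree on $X_k$ with $\|\chi_kT\|$ and $\partial(\chi_kT)$. They are finite on small sets. We write $\operatorname{supp}T$ for the support of $\|T\|$ in $X$.

This setting covers the following cases.

* If $X_k=B_k(x_0)$, then $\mathbf N$ is the class considered in [ARV]. Tight currents in a nonseparable space reduce to this case by passing to the support.
* If $X$ is locally compact and separable, $E$ is its completion and the $X_k$ are relatively compact, we get Lang's locally normal currents [L].
* It is enough that mass and boundary mass be finite near each point of an open set $X\subset E$. If they are finite on open sets $U_1,U_2,\dots$ with union $X$, take $X_k=\bigcup_{i\le k}\{x\in B_k(x_0):\operatorname{dist}(x,E\setminus U_i)>1/k\}$.

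Write $R\preceq S$ if $S=R+(S-R)$ is an exact decomposition. A current $S\neq0$ is **indecomposable** if $R\preceq S$ implies $R=cS$ for some $c\in[0,1]$.

A **curve** is a locally Lipschitz map $\gamma:J\to X$, where $J\subset\mathbb R$ is a nondegenerate closed interval, possibly unbounded. Its length measure is $\ell_\gamma=\gamma_\#(|\dot\gamma|\,dt)$. It is **proper** if every $\gamma^{-1}(X_k)$ is bounded. In that case
$$[\![\gamma]\!](f\,d\pi)=\int_Jf(\gamma)\,(\pi\circ\gamma)'\,dt$$
defines an element of $\mathbf N$. We have $\|[\![\gamma]\!]\|\le\ell_\gamma$ and $\partial[\![\gamma]\!]=\delta_{\gamma(\max J)}-\delta_{\gamma(\min J)}$, where a term is omitted if the endpoint does not exist. A **simple curve** is either an injective proper curve (an arc, a ray or a line) or a Jordan curve.

For $\gamma:\mathbb R\to X$, let $\gamma_t$ be its restriction to the interval between $0$ and $t$, with the orientation of $\gamma$.

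**Definition.** A nonzero $S\in\mathbf N$ is a **solenoid** if there are an *injective* unit-speed curve $\gamma:\mathbb R\to\operatorname{supp}S$ and numbers $c(t)>0$ such that, both as $t\to+\infty$ and as $t\to-\infty$,
$$c(t)\to\infty,\qquad\frac{[\![\gamma_t]\!](\omega)}{c(t)}\to S(\omega),\qquad\frac1{c(t)}\int f\,d\ell_{\gamma_t}\to\int f\,d\|S\| \tag{1.1}$$
for all forms $\omega$ and all $f\in\mathrm{Lip}_s$.

A solenoid has zero boundary. If its mass is infinite, then $|t|/c(t)\to\infty$, so Smirnov's averages of $\gamma$ tend to zero.

### 1.3 Results

**Theorem 1 (decomposition).** For every $T\in\mathbf N$ there is a finite Borel measure $\nu$ on a compact metrizable subset of $\mathbf N$, concentrated on indecomposable currents, such that
$$T=\int S\,d\nu(S),\qquad\|T\|=\int\|S\|\,d\nu(S),\qquad\|\partial T\|=\int\|\partial S\|\,d\nu(S).$$

**Theorem 2 (the pieces).** Every indecomposable $S\in\mathbf N$ is of exactly one of the following types.

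1. $S=c[\![\gamma]\!]$ and $\|S\|=c\,\ell_\gamma$, where $c>0$ and $\gamma$ is a simple curve.
2. $S$ is a solenoid with these properties:
   * (a) $\|S\|$ vanishes on Borel sets of finite $\mathcal H^1$-measure.
   * (b) If $M=\|S\|(X)<\infty$, one can take $c(t)=|t|/M$. Thus $S/M$ is an elementary solenoid in Smirnov's sense.
   * (c) $\operatorname{supp}S$ is not homeomorphic to a subset of the sphere $\mathbb S^2$.

Conversely, $[\![\gamma]\!]$ is indecomposable for every simple curve $\gamma$.

In particular, **every local cycle is a superposition, without cancellation, of Jordan curves, lines and indecomposable solenoids.**

**Corollary 3.** Suppose that $\operatorname{supp}T$ is homeomorphic to a subset of $\mathbb S^2$, or that $\|T\|$ is concentrated on a set of σ-finite $\mathcal H^1$-measure. Then $T$ has an exact decomposition into positive multiples of simple curves.

Indeed, if $\|T\|$ is concentrated on a Borel set, so is $\|S\|$ for $\nu$-almost every $S$. Then (c) or (a) excludes type 2.

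**Theorem 4 (solenoids of infinite mass are needed).** Let $b:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. In $\mathbb R^3$, with $X_k=B_k(0)$, there is an indecomposable cycle $S$ of infinite mass such that $\|S\|(B_R(0))\le b(R)$ for all $R\ge1$. It has no exact decomposition into currents of finite mass and multiples of currents of curves.

So the literal extension of Smirnov's theorem to local cycles is false, even if unbounded curves are allowed and the mass grows arbitrarily slowly.

**Comparison with [ARV].** If $T$ is acyclic, the integral of $S$ over the closed set $\{\partial S=0\}$ is a subcycle of $T$. This set is therefore $\nu$-null, and only arcs and rays remain. This is the decomposition of the acyclic part in [ARV]. Their representation of a general $T$ is Lemma 4.1 below. We do not use their theorem.

To my knowledge, the following points are new:

* exactness and simplicity of the curves for the whole local current, including its cycles;
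* indecomposability of the pieces, so that no further refinement is possible (Lemma 2.2);
* the weaker local finiteness assumption;
* the planar statement for arbitrary metrics;
* Theorem 4.

The use of stationary concatenations of curves, an ergodic theorem and Choquet's theorem comes from the finite-mass arguments in [S, PS2]. Here the concatenation may stop, its law may have infinite mass, and Hopf's theorem replaces Birkhoff's. Formula (4.3) is an instance of the mass-transport principle of probability theory. Section 6 is in the spirit of the Poincaré–Bendixson theorem, and Section 7 starts from Smirnov's irrational winding of a torus.

## 2. Preliminaries

If $\operatorname{supp}f\subset X_k$, then $T(f\,d\pi)=(\chi_kT)(f\,d\pi)$. So the basic calculus of [AK, §§2, 3, 5] applies to $\mathbf N$. We record what we need.

**Mass.** $\|T\|$ is the least measure such that $|T(f\,d\pi)|\le\mathrm{Lip}(\pi)\int|f|\,d\|T\|$ for all forms. For open $U\subset X$,
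$$\|T\|(U)=\sup\sum_jT(f_j\,d\pi_j),\qquad\|\partial T\|(U)=\sup\partial T(f).\tag{2.1}$$
The first supremum is over finite families of forms with $\sum|f_j|\le1_U$ and $\mathrm{Lip}(\pi_j)\le1$. The second is over $f\in\mathrm{Lip}_s$ with $|f|\le1_U$. Both quantities are weakly lower semicontinuous in $T$.

**Product rule.** We have $\|\varphi T\|=|\varphi|\,\|T\|$, and
$$\|\partial(\varphi T)\|\le|\varphi|\,\|\partial T\|+\mathrm{Lip}(\varphi)\,1_{\operatorname{supp}\varphi}\|T\|,\tag{2.2}$$
$$|T(f\,d\pi)|\le\int|f\pi|\,d\|\partial T\|+\mathrm{Lip}(f)\int_{\operatorname{supp}f}|\pi|\,d\|T\|.\tag{2.3}$$

**Countably many forms suffice.** Write $f_j\,d\pi_j\to f\,d\pi$ if $f_j\to f$ and $\pi_j\to\pi$ pointwise, with bounded Lipschitz constants and with the supports of $f$ and all $f_j$ in one $X_k$. Every $T\in\mathbf N$ is continuous along such sequences.

The $L$-Lipschitz functions on $E$ form a separable metrizable space under pointwise convergence. Hence there is a countable set $\mathcal W$ of forms such that every form is the limit of a sequence in $\mathcal W$. In particular, $\mathcal W$ separates the points of $\mathbf N$. For the same reason, the suprema in (2.1) can be taken over countable sets independent of $T$.

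**Integrals.** Let $R_z\in\mathbf N$ be such that $z\mapsto R_z(\omega)$ is measurable for every $\omega$. By the last remark and a monotone class argument, $\|R_z\|(B)$ and $\|\partial R_z\|(B)$ are measurable in $z$ for every Borel set $B$. Suppose they are $\lambda$-integrable for small $B$. Dominated convergence and (2.2) then show that $R=\int R_z\,d\lambda$ belongs to $\mathbf N$, with
$$\|R\|\le\int\|R_z\|\,d\lambda,\qquad\|\partial R\|\le\int\|\partial R_z\|\,d\lambda.\tag{2.4}$$

**Lemma 2.1.** Suppose $T=\int R_z\,d\lambda$, $\|R_z\|\le\mu_z$ and $\int\mu_z\,d\lambda=\|T\|$. Then $\|R_z\|=\mu_z$ for almost every $z$. This applies in particular to finite sums.

*Proof.* For every $k$,
$$\|T\|(X_k)\le\int\|R_z\|(X_k)\,d\lambda\le\int\mu_z(X_k)\,d\lambda=\|T\|(X_k)<\infty.\qquad∎$$

**Lemma 2.2.** If $S$ is indecomposable and $S=\int R_z\,d\lambda$ is exact, then $R_z$ is a nonnegative multiple of $S$ for almost every $z$.

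*Proof.* For measurable $A$, applying (2.4) to $A$ and its complement gives $\int_AR_z\,d\lambda\preceq S$. So $\int_AR_z\,d\lambda=c_AS$ with $c_A\ge0$.

Choose $\omega_0$ with $S(\omega_0)=1$. Then $c_A=\int_AR_z(\omega_0)\,d\lambda$. Since $A$ is arbitrary, almost every $z$ satisfies $R_z(\omega_0)\ge0$ and $R_z(\omega)=R_z(\omega_0)S(\omega)$ for all $\omega\in\mathcal W$. ∎

## 3. Proof of Theorem 1

We use two known theorems.

* **Compactness** [AK, Theorem 5.2]. A sequence of normal currents $S_n$ for which the measures $\|S_n\|+\|\partial S_n\|$ are bounded and uniformly tight has a subsequence converging weakly to a normal current.
* **Choquet's theorem** [P]. In a Hausdorff locally convex space, each point of a compact convex metrizable set is the barycentre of a probability measure on the extreme points. These form a Borel set.

Assume $T\ne0$, and write $\mu_S=\|S\|+\|\partial S\|$. For each $k$ choose compact sets $C_{k,1}\subset C_{k,2}\subset\cdots$ with $\mu_T(X_k\setminus C_{k,j})\le2^{-j}$. Put
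$$w_k=\frac{2^{-k}}{1+\mu_T(X_k)},\qquad w=\sum_{k\ge1}w_k\Big(1_{X_k}+\sum_{j\ge1}1_{X_k\setminus C_{k,j}}\Big),\qquad\Lambda(S)=\int w\,d\mu_S.$$
Then $w>0$ on $X$ and $0<\Lambda(T)\le1$. The functional $\Lambda:\mathbf N\to[0,\infty]$ is subadditive and absolutely homogeneous. By (2.1) it is lower semicontinuous. Let $K=\{\Lambda\le1\}$.

*$K$ is compact and metrizable.* Every $S\in K$ satisfies
$$\mu_S(X_k)\le1/w_k,\qquad\mu_S(X_k\setminus C_{k,j})\le1/(jw_k).$$
Let $S_n\in K$. By (2.2), the compactness theorem applies to $(\chi_kS_n)_n$ for every $k$. A diagonal argument gives a subsequence along which $\chi_kS_n$ converges to a normal current $S^{(k)}$ for each $k$.

Along this subsequence, $S_n$ converges on every form to a functional $S$, and $\varphi S=\varphi S^{(k)}$ whenever $\operatorname{supp}\varphi\subset X_k$. Hence $S\in\mathbf N$, and $S\in K$ by lower semicontinuity. So $K$ is weakly sequentially compact.

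Since $\mathcal W$ separates points, a sequence in $K$ that converges on $\mathcal W$ must therefore converge weakly. Thus the weak topology on $K$ equals the metrizable topology of convergence on $\mathcal W$, and $K$ is compact.

*Extreme points are indecomposable.* An extreme point $S$ has $\Lambda(S)=1$, since otherwise $S\pm\varepsilon T\in K$ for small $\varepsilon$. Let $R\preceq S$ with $R\ne0,S$. Then $\Lambda(R)+\Lambda(S-R)=1$. So $S$ is a proper convex combination of $R/\Lambda(R)$ and $(S-R)/\Lambda(S-R)$, and hence $R=\Lambda(R)S$.

*Exactness.* Choquet's theorem, applied to $T/\Lambda(T)$, gives $T=\int S\,d\nu$ with $\nu$ concentrated on extreme points and $\nu(K)=\Lambda(T)$. By (2.4),
$$\|T\|\le\int\|S\|\,d\nu,\qquad\|\partial T\|\le\int\|\partial S\|\,d\nu.$$
Add these inequalities and integrate $w$. Both sides give the finite number $\Lambda(T)$. Since $w>0$, both inequalities are equalities. ∎

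## 4. Chains of curves

Let $\mathcal C$ be the set of nonconstant constant-speed curves $\theta:[0,1]\to X$. It is a Borel subset of $C([0,1];E)$. Let $\mathcal C_k$ be the set of those curves that meet $X_k$.

We use the following result [PS2, Corollary 3.3]. *For every normal 1-current $R$ on $E$ there is a finite Borel measure $\eta$ on nonconstant constant-speed curves in $\operatorname{supp}R$ such that $R=\int[\![\theta]\!]\,d\eta$ and $\|R\|=\int\ell_\theta\,d\eta$.* The second identity is stated there for total masses. This is equivalent, because the inequality $\le$ between the measures always holds.

**Lemma 4.1.** For $T\in\mathbf N$ there is a Borel measure $\eta$ on $\mathcal C$, concentrated on curves in $\operatorname{supp}T$, such that
$$T=\int[\![\theta]\!]\,d\eta,\qquad\|T\|=\int\ell_\theta\,d\eta,\qquad\eta(\mathcal C_k)<\infty\ \text{ for all }k.$$

*Proof.* Put $\chi_0=0$ and $\varphi_i=\chi_i-\chi_{i-1}\ge0$. Then $\sum_i\varphi_i=1$ on $X$, and $\operatorname{supp}\varphi_i$ misses $X_k$ for $i>k$. Apply the cited result to each $\varphi_iT$ and add the resulting measures. ∎

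We now join these curves at random so that their superfluous endpoints disappear. For $i=0,1$ let $\rho_i$ be the image of $\eta$ under $\theta\mapsto\theta(i)$. These measures are finite on small sets. With $m=\rho_0\wedge\rho_1$ we have
$$\partial T=\rho_1-\rho_0,\qquad\|\partial T\|=(\rho_0-m)+(\rho_1-m).\tag{4.1}$$
Disintegrate $\eta=\int\eta^i_x\,d\rho_i(x)$, where $\eta^i_x$ is a probability measure on $\{\theta(i)=x\}$. Let $a_i=dm/d\rho_i\in[0,1]$, and set $a_i=0$ where the disintegration is undefined.

A **chain** is a family $\xi=(\theta_n)_{n\in I}$ in $\mathcal C$, where $I\subset\mathbb Z$ is an interval containing $0$, such that $\theta_n(1)=\theta_{n+1}(0)$ whenever $n,n+1\in I$. Chains form a standard Borel space $\Omega$. Let $\gamma_\xi$ be the concatenation that runs through $\theta_n$ during $[n,n+1]$. For $n\in I$ put $\sigma^n\xi=(\theta_{n+j})_{j\in I-n}$.

Define a σ-finite measure $P$ on $\Omega$ as follows. The curve $\theta_0$ has law $\eta$. Given $\theta_0$, extend the chain independently in both directions by repeating these rules.

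* *Forward.* If the last curve ends at $x$, stop with probability $1-a_1(x)$. Otherwise append a curve with law $\eta^0_x$.
* *Backward.* If the first curve starts at $x$, stop with probability $1-a_0(x)$. Otherwise prepend a curve with law $\eta^1_x$.

The pair $(\theta_0,\theta_1)$ on $\{1\in I\}$ and the pair $(\theta_{-1},\theta_0)$ on $\{-1\in I\}$ have the same law, namely $\int\eta^1_x\otimes\eta^0_x\,dm(x)$. Given the pair, the rest of the chain is generated by the same rules in both cases. This proves the following statement for $n=\pm1$, and iteration proves it for all $n\in\mathbb Z$:
$$\sigma^n\text{ maps }P|_{\{n\in I\}}\text{ to }P|_{\{-n\in I\}}.\tag{4.2}$$

Put
$$h=\sum_{k\ge1}\frac{2^{-k}}{1+\eta(\mathcal C_k)}1_{\mathcal C_k},\qquad H(\xi)=\sum_{n\in I}h(\theta_n),\qquad\Omega_0=\{H<\infty\}.$$
Then $0<h\le1$, $\int h\,d\eta\le1$, and $\Omega_0$ is shift invariant. Since $h$ has a positive lower bound on each $\mathcal C_k$, the curve $\gamma_\xi$ is proper for $\xi\in\Omega_0$.

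**Lemma 4.2.** Almost every chain outside $\Omega_0$ has $I=\mathbb Z$. The current $T_0=\int_{\Omega_0}[\![\theta_0]\!]\,dP$ satisfies $T_0\preceq T$ and $\|T_0\|=\int_{\Omega_0}\ell_{\theta_0}\,dP$. With $\lambda=(h(\theta_0)/H)\,P|_{\Omega_0}$, the decomposition
$$T_0=\int[\![\gamma_\xi]\!]\,d\lambda(\xi)$$
is exact, and $\|[\![\gamma_\xi]\!]\|=\ell_{\gamma_\xi}$ for $\lambda$-almost every $\xi$.

*Proof.* By (4.2),
$$\int_{\{\min I=0\}}H\,dP=\sum_{n\ge0}\int_{\{\min I=-n\}}h(\theta_0)\,dP\le1.$$
So almost every chain with $\min I=0$ lies in $\Omega_0$. By (4.2), so does almost every chain with $I$ bounded below. The same argument applies when $I$ is bounded above.

For measurable $G\ge0$, and hence also for integrable $G$, (4.2) gives
$$\int\sum_{n\in I}G(\sigma^n\xi)\,d\lambda=\int_{\Omega_0}G(\xi)\sum_{n\in I}\frac{h(\theta_n)}{H(\xi)}\,dP=\int_{\Omega_0}G\,dP.\tag{4.3}$$
Therefore $\int[\![\gamma_\xi]\!]\,d\lambda=T_0$ and $\int\ell_{\gamma_\xi}\,d\lambda=\int_{\Omega_0}\ell_{\theta_0}\,dP$.

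Lemma 2.1, applied to $T=T_0+(T-T_0)$, shows that the last measure is $\|T_0\|$ and that $\|T\|=\|T_0\|+\|T-T_0\|$. A second application gives $\|[\![\gamma_\xi]\!]\|=\ell_{\gamma_\xi}$ almost everywhere.

Now take $G=1_{\{\min I=0\}}1_B(\theta_0(0))$ in (4.3). This shows that, under $\lambda$, the initial points of the curves $\gamma_\xi$ have law $(1-a_0)\rho_0=\rho_0-m$. Likewise, their terminal points have law $\rho_1-m$. By (4.1),
$$\partial T_0=\partial T,\qquad\int\|\partial[\![\gamma_\xi]\!]\|\,d\lambda\le\|\partial T\|.$$
The first relation completes the proof of $T_0\preceq T$. The second is an equality by (2.4). ∎

## 5. Proof of Theorem 2, except (c)

Let $S$ be indecomposable, and apply Section 4 to $T=S$.

### 5.1 Loops

**Lemma 5.1.** Either $S$ is of type 1 with a Jordan curve, or $\gamma_\xi$ is injective for $P$-almost every $\xi$.

*Proof.* Suppose injectivity fails on a set of positive measure. By (4.2) there are $N\ge1$ and $\varepsilon>0$ for which the following set $A$ has positive measure. It consists of the chains with $N-1\in I$ such that
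$$\gamma_\xi(u)=\gamma_\xi(v)\quad\text{for some }u,v\in[0,N]\text{ with }v-u\ge\varepsilon.$$
For $\xi\in A$ these pairs $(u,v)$ form a compact set, whose lexicographically least element is a Borel function of $\xi$. Let $\beta_\xi$ be the corresponding closed subcurve. Put
$$R=\frac1N\int_A[\![\beta_\xi]\!]\,dP,\qquad\mu=\frac1N\int_A\ell_{\beta_\xi}\,dP\neq0.$$

For $0\le n<N$, the law $\eta_n$ of $\theta_n$ under $P|_A$ satisfies $\eta_n\le\eta$, by (4.2). We have
$$NS=\int_A[\![\gamma_\xi|_{[0,N]}]\!]\,dP+\sum_{n=0}^{N-1}\int[\![\theta]\!]\,d(\eta-\eta_n).$$
The same identity holds for $N\|S\|$ with length measures in place of currents. Removing $\beta_\xi$ from $\gamma_\xi|_{[0,N]}$ gives $\|S-R\|\le\|S\|-\mu$. Also $\|R\|\le\mu$ and $\partial R=0$.

By Lemma 2.1, $R\preceq S$, $\|R\|=\mu$, and $\|[\![\beta_\xi]\!]\|=\ell_{\beta_\xi}$ almost everywhere. So $R$ is a positive multiple of $S$, and the decomposition defining $R$ is exact. Lemma 2.2 now gives a closed curve $\beta$ and $c>0$ with $S=c[\![\beta]\!]$ and $\|S\|=c\,\ell_\beta$.

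Parametrize $\beta$ by arclength. Let $\beta'=\beta|_{[u,v]}$ be any closed subcurve with $u<v$. By Lemma 2.1, $c[\![\beta']\!]\preceq S$ and $\|[\![\beta']\!]\|=\ell_{\beta'}$. Hence $[\![\beta']\!]$ is a positive multiple of $S$, and the image of $\beta'$ is all of $\operatorname{supp}S$. In particular,
$$v-u\ge\operatorname{diam}\operatorname{supp}S>0.$$
The set of such pairs $(u,v)$ is therefore compact. A pair that minimizes $v-u$ gives the required Jordan curve. ∎

From now on assume that almost every $\gamma_\xi$ is injective.

If $P(\Omega_0)>0$, the current $T_0$ of Lemma 4.2 is a positive multiple of $S$. Lemmas 4.2 and 2.2 then show that $S$ is of type 1, with an injective proper curve $\gamma_\xi$.

### 5.2 The recurrent case

Assume $P(\Omega_0)=0$. Then $I=\mathbb Z$ almost everywhere, and $\sigma$ is invertible and preserves $P$. Write $h(\xi)=h(\theta_0)$. If $W$ is a wandering set, meaning that the sets $\sigma^nW$ are disjoint, then $\int_WH\,dP\le\int h\,dP<\infty$. Hence $P(W)=0$, so $\sigma$ is conservative.

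**Hopf's ratio ergodic theorem** [A, §1.1 and Theorem 2.2.5] applies to a conservative measure-preserving map and a positive integrable $h$. It says that $H_n=\sum_{j=0}^{n-1}h\circ\sigma^j\to\infty$ almost everywhere and that, for $g\in L^1(P)$,
$$\frac1{H_n}\sum_{j=0}^{n-1}g\circ\sigma^j\to g^*\quad\text{almost everywhere}.$$
Here $g^*$ is the invariant function with $\int_Ag^*h\,dP=\int_Ag\,dP$ for all invariant sets $A$. The same holds for $\sigma^{-1}$, with the same limit. Since $h\le1$, we have $H_{n+1}/H_n\to1$, and so
$$g\circ\sigma^n/H_n\to0\quad\text{almost everywhere}.\tag{5.1}$$

*Identifying the limits.* For invariant $A$ put $S_A=\int_A[\![\theta_0]\!]\,dP$. By invariance,
$$\partial S_A(f)=\int_A\big(f(\theta_1(0))-f(\theta_0(0))\big)\,dP=0.$$
Lemma 2.1 gives $\|S_A\|=\int_A\ell_{\theta_0}\,dP$ and $S_A\preceq S$. So $S_A=c_AS$, and $c_A>0$ exactly when $P(A)>0$.

Evaluating the mass identity on one $X_k$ with $\|S\|(X_k)>0$ shows that $A\mapsto c_A$ is a finite measure on the invariant sets. Hence $c_A=\int_A\kappa h\,dP$ for an invariant function $\kappa$ with $0<\kappa<\infty$. It follows that
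$$\big([\![\theta_0]\!](\omega)\big)^*=\kappa\,S(\omega),\qquad\Big(\int f\,d\ell_{\theta_0}\Big)^*=\kappa\int f\,d\|S\|$$
for every form $\omega$ and every Borel function $f\in L^1(\|S\|)$.

Let $\gamma=\gamma_\xi$. Put $c(t)=\kappa H_n$ for $t\in[n,n+1)$, $n\ge1$, and define $c(t)$ for large negative $t$ in the same way using $\sigma^{-1}$. Set
$$R_t=[\![\gamma_t]\!]/c(t),\qquad\mu_t=\ell_{\gamma_t}/c(t).$$
The last, incomplete piece of $\gamma_t$ is negligible by (5.1), applied to $g=\int|f|\,d\ell_{\theta_0}$. So for each fixed $\omega$ and each fixed Borel $f\in L^1(\|S\|)$, almost every $\xi$ satisfies
$$R_t(\omega)\to S(\omega),\qquad\int f\,d\mu_t\to\int f\,d\|S\|\qquad(t\to\pm\infty).\tag{5.2}$$

*One null set for all forms.* For almost every $\xi$, (5.2) holds simultaneously for all $\omega\in\mathcal W$ and all $f=\chi_k1_U$, where $U$ is $E$ or a finite union of sets from a fixed countable base. Fix such a $\xi$. By the portmanteau theorem, $\chi_k\mu_t\to\chi_k\|S\|$ narrowly for each $k$. So the second limit in (5.2) holds for all $f\in\mathrm{Lip}_s$.

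Given $\omega=f\,d\pi$, choose $\omega_j=f_j\,d\pi_j\in\mathcal W$ with $\omega_j\to\omega$. Let $L$ bound all the Lipschitz constants, and let $X_k$ contain the supports of $f$ and the $f_j$. We have $\|R_t\|\le\mu_t$ and $\|\partial R_t\|(X)\le2/c(t)\to0$. Hence (2.3) gives
$$\limsup_{t\to\pm\infty}|R_t(\omega)-R_t(\omega_j)|\le L\int\big(|f-f_j|+\chi_k|\pi-\pi_j|\big)\,d\|S\|.$$
The right side tends to zero as $j\to\infty$, and $S(\omega_j)\to S(\omega)$. Thus $R_t(\omega)\to S(\omega)$.

Since $c(t)\to\infty$ and $S\ne0$, both halves of $\gamma$ have infinite length. Almost every $\gamma_\xi$ is injective and lies in $\operatorname{supp}S$. After reparametrization by arclength, almost every $\gamma_\xi$ therefore satisfies (1.1). So $S$ is a solenoid.

*Property (a).* Suppose $\mathcal H^1(B)<\infty$ and $\|S\|(B)>0$. We may assume that $B$ is small. By (5.2) with $f=1_B$, we have $\ell_{\gamma_\xi}(B)=\infty$ almost everywhere. But an injective curve has $\ell_\gamma(B)\le\mathcal H^1(B)$ by the area formula. This contradiction proves (a), which also shows that the two types are exclusive.

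*Property (b).* If $M<\infty$, include $f=1$ among the countably many functions above. In the arclength parameter this gives $|t|/c(t)\to M$.

### 5.3 Simple curves are indecomposable

Let $\gamma$ be simple, with image $\Gamma$. By properness, $\Gamma$ is closed in $X$ and is a connected 1-manifold. Its manifold boundary consists of the endpoints of $\gamma$, and is empty for a Jordan curve. Also $[\![\gamma]\!]\ne0$, since its restriction to a subarc has nonzero boundary.

Theorem 1, applied to $[\![\gamma]\!]$, gives an indecomposable $S$ with $\|S\|$ concentrated on $\Gamma$ and $\|\partial S\|$ concentrated on the boundary of $\Gamma$. By (a), $S=c[\![\beta]\!]$ for a simple curve $\beta$ in $\Gamma$.

The image of $\beta$ is closed in $\Gamma$. It is also open in $\Gamma$, because any endpoint of $\beta$ is a boundary point of $\Gamma$. So it equals $\Gamma$, and $[\![\gamma]\!]=\pm[\![\beta]\!]$ is indecomposable. ∎

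## 6. Proof of Theorem 2(c)

We remain in the setting of §5.2. Suppose that $Y=\operatorname{supp}S$ is topologically embedded in $\mathbb S^2$. We will show that the crossings of a suitable annulus carry a nonzero part of $S$, and then that they cancel each other.

Restrict to an invariant Borel set of full measure on which $\gamma_\xi$ is injective, lies in $Y$, and satisfies (1.1). Each such curve visits every nonempty open subset of $Y$ at arbitrarily large positive and negative times.

**Step 1: crossings.** Fix $x\in Y$. Choose a closed round disc $\Delta_1\subset\mathbb S^2$ centred at $x$ such that $\Delta_1\cap Y$ is small and $Y\not\subset\Delta_1$. Choose $\delta>0$ such that all $y\in Y$ with $d(x,y)<2\delta$ lie in the interior of $\Delta_1$. Then choose a smaller concentric closed disc $\Delta_0$ with $d(x,y)<\delta$ for all $y\in\Delta_0\cap Y$. Let $\mathbb A$ be the closed annulus between the two boundary circles.

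A *crossing* is a subarc of $\gamma_\xi$ that joins the two circles and otherwise lies in the interior of $\mathbb A$. Each crossing has length at least $\delta$. Distinct crossings are disjoint, except that consecutive ones may share an endpoint. The crossings of $\gamma_\xi$ form a two-sided infinite sequence and are alternately outward and inward.

Let $\Omega'$ be the set of pairs $(\xi,u)$ such that $u\in[0,1)$ and a crossing of $\gamma_\xi$ starts at time $u$. It is a Borel set with finite sections. Let $P'$ be the integral with respect to $P$ of counting measure on the sections. By shift invariance, $P'\neq0$.

Let $\Phi:\Omega'\to\Omega'$ move to the next crossing and shift the chain so that this crossing starts in $[0,1)$. This is a Borel bijection. On each of countably many pieces it acts on $\xi$ as a power of $\sigma$, so it preserves $P'$. Write $\alpha_0$ for the marked crossing and $\alpha_n=\alpha_0\circ\Phi^n$.

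Cut the crossings at integer times and use (4.2). This shows that
$$\mu=\int\ell_{\alpha_0}\,dP'\qquad\text{and}\qquad R=\int[\![\alpha_0]\!]\,dP'$$
are the $P$-integrals of the length measure and of the current of the part of $\theta_0$ covered by crossings. Hence $\mu\le\|S\|$ and $\|S-R\|\le\|S\|-\mu$. Moreover,
$$0<\delta\,P'(\Omega')\le\mu(\Delta_1\cap Y)\le\|S\|(\Delta_1\cap Y)<\infty.$$
So $P'$ is finite and $R\ne0$.

We now show that $R=0$. By ergodic decomposition, it suffices to prove that $\int[\![\alpha_0]\!]\,dQ=0$ for every ergodic $\Phi$-invariant probability measure $Q$ under which $\alpha_0$ has integrable length. Fix such a $Q$.

**Step 2: a transverse coordinate.** Identify $\mathbb A$ with $(\mathbb R/\mathbb Z)\times[0,1]$. By the Jordan curve theorem, a lift of a crossing divides the open strip $\mathbb R\times(0,1)$ into an open left region $L$ and an open right region. Inside the strip, it is the boundary of each. Define the position of the lift as the signed area
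$$p=\int_{\mathbb R\times(0,1)}\big(1_L(z)-1_{\{z_1<0\}}\big)\,dz.$$
For fixed $z$, the condition $z\in L$ is open in the lifted arc, so $p$ is Borel. A unit translation of the lift adds $1$ to $p$.

Let $L_n$ and $p_n$ belong to the unique lift of $\alpha_n$ with position in $[0,1)$. Lifts of distinct crossings are disjoint in the open strip. So their left regions are nested, and the difference has nonempty interior. Consequently the $p_n$ are distinct, and
$$p_i<p_n\ \Longrightarrow\ L_i\subset L_n.\tag{6.1}$$
For the same reason, the cyclic order of the $p_n$ is the cyclic order of the crossings in $\mathbb A$.

Let $\epsilon_n=1$ if $\alpha_n$ is outward and $\epsilon_n=-1$ otherwise. Put $\tau^\pm(B)=Q(p_0\in B,\ \epsilon_0=\pm1)$. Since the $p_n$ are distinct, Poincaré recurrence shows that $\tau^\pm$ have no atoms. So
$$V(r)=(\tau^+-\tau^-)([0,r])$$
is continuous on $[0,1]$, with $V(0)=0$. Apply Birkhoff's theorem for rational $r$ and each sign, and then use monotonicity in $r$. Almost surely,
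$$\frac1N\sum_{i=1}^N\epsilon_i1_{\{p_i\le r\}}\to V(r)\quad\text{for all }r\in[0,1].\tag{6.2}$$

**Step 3: $\tau^+=\tau^-$.** Fix an orbit that satisfies (6.2) and whose positions $p_n$ come arbitrarily close to every point of $\operatorname{supp}(\tau^++\tau^-)$. Almost every orbit has both properties. Fix $n$. Let $\Delta=\Delta_1$ if $\alpha_n$ is inward, and let $\Delta$ be the closure of $\mathbb S^2\setminus\Delta_0$ otherwise. In both cases $\Delta$ is a closed disc.

For $i\equiv n\pmod2$, consider the part of $\gamma_\xi$ from the start of $\alpha_i$ to the end of $\alpha_{i+1}$. It is a crosscut of $\Delta$: a simple arc with both ends on $\partial\Delta$ and all other points in the interior. For $|i-n|>2$ it is disjoint from the crosscut with index $n$. By the Jordan curve theorem, its two ends then lie in the same one of the two arcs into which the ends of the $n$th crosscut divide $\partial\Delta$.

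Thus $\alpha_i$ and $\alpha_{i+1}$ lie in the same one of the two sectors into which $\alpha_n$ and $\alpha_{n+1}$ divide $\mathbb A$. In other words, $p_i$ lies between $p_n$ and $p_{n+1}$ if and only if $p_{i+1}$ does. Since $\epsilon_i+\epsilon_{i+1}=0$, the sums
$$\sum_{i=1}^N\epsilon_i\big(1_{\{p_i\le p_{n+1}\}}-1_{\{p_i\le p_n\}}\big)$$
are bounded in $N$. By (6.2), $V(p_n)=V(p_{n+1})$.

This holds for every $n$, so by continuity $V$ is constant on $\operatorname{supp}(\tau^++\tau^-)$. It is also constant on the closure of each complementary interval. Hence $V\equiv0$, that is, $\tau^+=\tau^-$.

**Step 4: the position determines the arc.** Let $Z$ be a countable dense subset of the open strip. For $z\in Z$ let $r_z$ be the essential infimum of $p_0$ on the event $\{z\in L_0\}$, with $r_z=1$ if this event is null. We claim that almost surely
$$z\in L_0\iff p_0>r_z.$$
The forward implication holds because the law of $p_0$ has no atoms. If the reverse implication failed, there would be $r>r_z$ such that both $\{z\notin L_0,\ p_0>r\}$ and $\{z\in L_0,\ p_0<r\}$ have positive probability. By ergodicity both events occur along one orbit, contradicting (6.1).

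So, on a Borel set of full measure, $p_0$ determines $L_0\cap Z$. This determines the closure of $L_0$ in the open strip, whose boundary there is the lifted crossing without its endpoints. Therefore $p_0$ determines the image of $\alpha_0$. It also determines $\epsilon_0[\![\alpha_0]\!]$, which is the current of that arc oriented outward.

On a standard Borel space, a real Borel function that is constant on the fibres of $p_0$ is a Borel function of $p_0$, by Lusin's separation theorem. So for each form $\omega$ we can write $\epsilon_0[\![\alpha_0]\!](\omega)=G(p_0)$ almost surely. By Step 3,
$$\int[\![\alpha_0]\!](\omega)\,dQ=\int G\,d(\tau^+-\tau^-)=0.$$
Hence $R=0$, contradicting Step 1. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 4

We send one point of an irrationally foliated torus to infinity at a suitable rate.

**Construction.** Choose $R_j\ge1$ with $R_{j+1}\ge2R_j$ and $b(R_j)\ge j$. Put
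$$\psi(u)=\sum_{j\ge1}R_j^{-1}e^{-u/R_j}.$$
This is a smooth decreasing diffeomorphism from $(0,\infty)$ onto $(0,\psi(0))$. It satisfies
$$\int_0^\infty\psi=\infty,\qquad\int_0^R\psi\le\sum_j\min\{1,R/R_j\}\le b(R)+2\quad(R\ge1).\tag{7.1}$$
Let $q=\psi^{-1}$.

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$ and $v=(1,\sqrt2)$. Choose a smooth embedding $\iota:\mathbb T\to\mathbb R^3$ with $\iota(0)=0$ and $r:=|\iota|<\psi(0)$. Then
$$F=q(r)\,\iota/r$$
is a proper smooth embedding of $\mathbb T\setminus\{0\}$ in $\mathbb R^3$. Define
$$S(f\,d\pi)=\int_{\mathbb T\setminus\{0\}}(f\circ F)\,\partial_v(\pi\circ F)\,dy.$$
The continuity axiom holds by weak-$*$ convergence of derivatives. For $f\in\mathrm{Lip}_s$, the function $f\circ F$ extends to a Lipschitz function on $\mathbb T$ vanishing near $0$. Integration by parts therefore shows that $S\in\mathbf N$ and $\partial S=0$.

We have $\|S\|=F_\#(|\partial_vF|\,dy)$. The inequality $\le$ is immediate, and the reverse follows by testing with linear $\pi$.

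**Mass.** In polar coordinates around $0\in\mathbb T$, the function $r$ is comparable to the radius near $0$, and its radial derivative is comparable to $1$. Everywhere,
$$|\partial_vF|\le C\big(|q'(r)|+q(r)/r\big).$$
On a small sector at $0$ around a direction transverse to $v$, the component of $\partial_v\iota$ orthogonal to $\iota$ has length bounded below. So $|\partial_vF|\ge C^{-1}q(r)/r$ there.

Since $\int_0^{\psi(0)}q=\int_0^\infty\psi=\infty$, for a small $r_1>0$ we get
$$\|S\|(\mathbb R^3)\ge C^{-1}\int_0^{r_1}q(r)\,dr=\infty.$$
On the other hand,
$$\|S\|(B_R(0))\le C+C\int_{\psi(R)}^{\psi(0)}\big(r|q'(r)|+q(r)\big)\,dr\le C+2C\int_0^R\psi.$$
By (7.1), multiplying $S$ by a small positive constant gives the required growth bound.

**Indecomposability.** Let $S'\preceq S$. Then $\partial S'=0$. Let $\vec S'$ be the vector measure with components $f\mapsto S'(f\,dx_i)$, and define $\vec S$ in the same way. We have
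$$|\vec S'|+|\vec S-\vec S'|\le\|S'\|+\|S-S'\|=\|S\|=|\vec S|.$$
Strict convexity of the Euclidean norm gives $\vec S'=g\vec S$ for a Borel function $0\le g\le1$.

By the chain rule [AK, Theorem 3.5], $S'(f\,d\pi)=\int f\,\nabla\pi\cdot d\vec S'$ for smooth Lipschitz $\pi$. Every $\zeta\in C_c^\infty(\mathbb T\setminus\{0\})$ has the form $\pi\circ F$ with $\pi\in C_c^\infty(\mathbb R^3)$. So $\partial S'=0$ gives
$$\int(g\circ F)\,\partial_v\zeta\,dy=0.$$
This identity extends to all $\zeta\in C^\infty(\mathbb T)$, because $g$ is bounded and a cutoff at scale $\varepsilon$ around $0$ has gradient of $L^1$-norm $O(\varepsilon)$.

Since $v$ has irrational slope, all nonconstant Fourier coefficients of $g\circ F$ vanish. So $g$ is equal to a constant $c$ almost everywhere. Then $S'=cS$ on forms with smooth $\pi$, and on all forms by continuity. Thus $S$ is indecomposable.

**Conclusion.** By Lemma 2.2, almost every nonzero piece in an exact decomposition of $S$ is a positive multiple of $S$. Such a piece has infinite mass. Its mass measure is absolutely continuous with respect to $\mathcal H^2$, so it is not a multiple of the current of any locally rectifiable curve. By Theorem 2, $S$ is a solenoid of infinite mass. ∎

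## References

[A] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Amer. Math. Soc., 1997.

[AB] A. Arroyo-Rabasa, G. Bouchitté, *Structural properties of one-dimensional metric currents: SBV-representations, connectedness and the flat chain conjecture*, arXiv:2508.08212.

[AK] L. Ambrosio, B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000), 1–80.

[ARV] L. Ambrosio, F. Renzi, F. Vitillaro, *The superposition principle for local 1-dimensional currents*, Nonlinear Anal. 262 (2026), 113913; arXiv:2503.18157.

[BCTVW] D. Bate, E. Caputo, J. Takáč, P. Valentine, P. Wald, *Structure of metric 1-currents: approximation by normal currents and representation results*, arXiv:2508.08017.

[BG] P. Bonicatto, N. A. Gusev, *On the structure of divergence-free measures on $\mathbb R^2$*, Adv. Calc. Var. 15 (2022), 879–911.

[BHV] L. Baratchart, D. Hardin, C. Villalobos-Guillén, *Divergence-free measures in the plane and inverse potential problems in divergence form*, arXiv:2006.09072.

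[L] U. Lang, *Local currents in metric spaces*, J. Geom. Anal. 21 (2011), 683–742.

[LW] U. Lang, S. Wenger, *The pointed flat compactness theorem for locally integral currents*, Comm. Anal. Geom. 19 (2011), 159–189.

[P] R. R. Phelps, *Lectures on Choquet's Theorem*, 2nd ed., Springer, 2001.

[PS1] E. Paolini, E. Stepanov, *Decomposition of acyclic normal currents in a metric space*, J. Funct. Anal. 263 (2012), 3358–3390.

[PS2] E. Paolini, E. Stepanov, *Structure of metric cycles and normal one-dimensional currents*, J. Funct. Anal. 264 (2013), 1269–1295.

[S] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows*, Algebra i Analiz 5 (1993), no. 4, 206–238.
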